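\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\adj}{adj}

\title{A short proof of the Greaves--Mohar--O orientation theorem\\ without interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greaves, Mohar and O proved that every graph has an orientation whose Hermitian adjacency matrix has spectral radius at most the largest root of the matching polynomial. We give a self-contained proof of about a page. Among the positive definite principal submatrices of $xI-H$, over all orientations, we maximize the determinant divided by the matching polynomial of the corresponding induced subgraph. One averaging step shows that the maximum is attained on the whole graph. The proof uses no interlacing, no stable polynomials and no real-rootedness, not even that of the matching polynomial.
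\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n\ge1$ vertices. The \emph{Hermitian adjacency matrix} $H^\sigma$ of an orientation $\sigma$ of $G$ has $H^\sigma_{uv}=i$ and $H^\sigma_{vu}=-i$ for each edge directed from $u$ to $v$, and zeros elsewhere. The \emph{matching polynomial} of $G$ is
\[
 \mu_G(x)=\sum_{k\ge0}(-1)^k m_k\,x^{n-2k},
\]
where $m_k$ is the number of matchings with $k$ edges. We write $\lambda_1$ for the largest eigenvalue and $\rho$ for the spectral radius, and $\rho(\mu_G)$ denotes the largest absolute value of a root of $\mu_G$.

\begin{theorem}[{Greaves, Mohar and O \cite[Theorem 1.1]{GMO}}]\label{thm:main}
Every graph $G$ has an orientation $\sigma$ with $\lambda_1(H^\sigma)\le\rho(\mu_G)$.
\end{theorem}

The transpose of $H^\sigma$ is $-H^\sigma$, so its spectrum is symmetric about $0$ and $\rho(H^\sigma)=\lambda_1(H^\sigma)$.

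\paragraph{Previous proofs.}
The proof in \cite{GMO} follows the method that Marcus, Spielman and Srivastava \cite{MSS} introduced for signed adjacency matrices. It has four ingredients:
\begin{enumerate}
\item the Godsil--Gutman identity \cite{GG}, in the form $\E\det(xI-H^\sigma)=\mu_G(x)$;
\item the real-rootedness of certain averages of determinants, proved in \cite{MSS} with multivariate stable polynomials;
\item the equivalence between having a common interlacing and having real-rooted convex combinations;
\item the selection of a good member of an interlacing family.
\end{enumerate}
Related results for coverings \cite{HPS} and for partial orientations \cite{YWF} also go through real-rootedness and interlacing.

In 2026 an elementary approach to signings appeared. Jadbabaie, Saberi and Sra \cite{JSS} gave a randomized algorithm that inserts and deletes vertices, guided by determinants. It signs a bipartite graph of maximum degree $\Delta\ge3$ so that the spectral radius is below $2\sqrt{\Delta-1}$. Xu \cite{Xu} gave a deterministic version. Beiruty \cite{Bei} obtained the same bound by an extremal argument. That argument maximizes a determinant weight, multiplied by an exponential factor in $|S|$, over signings of vertex sets $S$ with connected complement, and it treats the last vertex separately.

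These signing bounds depend only on $\Delta$ and are weaker than the matching bound. For $\Delta\ge2$ one always has $\rho(\mu_G)<2\sqrt{\Delta-1}$ \cite{HL}, and for a star $\rho(\mu_G)=\sqrt\Delta$.

\paragraph{What is new.}
Section~\ref{sec:proof} gives what is, to my knowledge, the first proof of Theorem~\ref{thm:main} without interlacing. It uses none of ingredients 1--4. The only facts it takes for granted are the formula for a bordered determinant and Sylvester's criterion for positive definiteness.

Adding a vertex while tracking a determinant is the method of \cite{JSS,Xu}, and taking an extremal partial solution is the method of \cite{Bei}. The new idea is to divide the determinant on $S$ by the matching polynomial of $G[S]$. Under averaging, the numerator obeys the same recurrence as the denominator, so nothing is lost when a vertex is added. This gives the exact bound $\rho(\mu_G)$. It also simplifies the extremal argument: there is no parameter to tune, no degree estimate, no connectivity condition and no special last step.

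Section~\ref{sec:more} is not needed for Theorem~\ref{thm:main}. It derives the other results of \cite{GMO} in the same elementary way. It also proves a quantitative strengthening that I have not seen stated before: for every $x>\rho(\mu_G)$, at least a fraction $\mu_G(x)/x^n$ of all orientations satisfy $\rho(H^\sigma)<x$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $S\subseteq V$, let $\mu_S$ be the matching polynomial of the induced subgraph $G[S]$, with $\mu_\emptyset=1$. We write $S+v$ for $S\cup\{v\}$, $S-u$ for $S\setminus\{u\}$, and $u\sim v$ for adjacency. If $v\notin S$, a matching of $G[S+v]$ either misses $v$ or joins it to a neighbour $u\in S$. Hence
\begin{equation}\label{eq:mu}
 \mu_{S+v}(x)=x\,\mu_S(x)-\sum_{u\in S,\ u\sim v}\mu_{S-u}(x).
\end{equation}

\paragraph{Step 1: the threshold.}
Let $t$ be the largest real number that is a root of at least one $\mu_S$. It exists, and $t\ge0$, because $\mu_{\{v\}}(x)=x$. Every $\mu_S$ is monic, so
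\[
 \mu_S(x)>0\ \text{ for all } x>t, \qquad\text{and}\qquad \mu_S(t)\ge0 .
\]
If $\mu_S(t)=0$ and $v\notin S$, then \eqref{eq:mu} gives $\mu_{S+v}(t)\le0$, and so $\mu_{S+v}(t)=0$. Adding vertices one at a time, we get $\mu_G(t)=0$. Thus $t\le\rho(\mu_G)$.

Fix $x>t$. We will find an orientation $\sigma$ for which $xI-H^\sigma$ is positive definite. Since $x>t$ is arbitrary and there are finitely many orientations, this gives $\min_\sigma\lambda_1(H^\sigma)\le t$, as required.

\paragraph{Step 2: adding a vertex at random.}
Let $M^\sigma_S$ be the principal submatrix of $xI-H^\sigma$ indexed by $S$. The empty matrix counts as positive definite, with determinant $1$. Given $\sigma$, $S$ and $v\notin S$, obtain $\tau$ from $\sigma$ by redirecting the edges at $v$ independently and uniformly at random. Then
\[
 M^\tau_{S+v}=\begin{pmatrix}M^\sigma_S&h\\ h^*&x\end{pmatrix},
 \qquad
 \det M^\tau_{S+v}=x\det M^\sigma_S-h^*\adj(M^\sigma_S)\,h,
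\]
where $\adj$ denotes the adjugate. The entries $h_u$ with $u\sim v$ are independent and uniform on $\{i,-i\}$, and the other entries are $0$. So $\E\,\overline{h_u}h_w$ equals $1$ if $u=w\sim v$, and $0$ otherwise. The $(u,u)$ entry of the adjugate is $\det M^\sigma_{S-u}$. Therefore
\begin{equation}\label{eq:det}
 \E\det M^\tau_{S+v}=x\det M^\sigma_S-\sum_{u\in S,\ u\sim v}\det M^\sigma_{S-u}.
\end{equation}

\paragraph{Step 3: the extremal choice.}
Among the pairs $(S,\sigma)$ for which $M^\sigma_S$ is positive definite, choose one that maximizes
\[
 c=\frac{\det M^\sigma_S}{\mu_S(x)}
\]
and, subject to this, maximizes $|S|$. The empty set is allowed, so $c\ge1$.

Suppose there is a vertex $v\notin S$. For each $u\in S$ the submatrix $M^\sigma_{S-u}$ is positive definite, so $\det M^\sigma_{S-u}\le c\,\mu_{S-u}(x)$ by the maximality of $c$. Now \eqref{eq:det} and \eqref{eq:mu} give
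\[
 \E\det M^\tau_{S+v}\ \ge\ c\Bigl(x\,\mu_S(x)-\sum_{u\in S,\ u\sim v}\mu_{S-u}(x)\Bigr)\ =\ c\,\mu_{S+v}(x).
\]
Hence some $\tau$ has $\det M^\tau_{S+v}\ge c\,\mu_{S+v}(x)>0$. This matrix has positive determinant and its leading block $M^\sigma_S$ is positive definite, so it is positive definite by Sylvester's criterion. The pair $(S+v,\tau)$ has ratio at least $c$ and a larger set, which contradicts our choice.

Thus $S=V$, and $xI-H^\sigma$ is positive definite. \qed

\begin{remark}
The proof is unchanged if the two values $\pm i$ allowed on an edge $e$ are replaced by $\pm\omega_e$, for any prescribed complex numbers with $|\omega_e|=1$, keeping the matrix Hermitian.

Taking every $\omega_e=1$ gives the theorem of \cite{MSS} that some signing of $G$ has largest eigenvalue at most $\rho(\mu_G)$. Taking $\omega_e=1$ on a spanning tree and $\omega_e=i$ elsewhere gives the theorem of \cite{YWF}, in which the tree stays unoriented. For this, conjugate by a diagonal $\pm1$ matrix that makes all tree entries equal to $1$.
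\end{remark}

\section{Complements}\label{sec:more}

We keep the notation of Section~\ref{sec:proof}, including the number $t$ from Step~1.

\subsection{The universal cover}

The \emph{universal cover} $U_G$ of a connected graph $G$ is the tree of non-backtracking walks from a fixed vertex. Two walks are adjacent when one extends the other by one step. Up to isomorphism, $U_G$ does not depend on the starting vertex. Its spectral radius $\rho(U_G)$ is the supremum of the adjacency spectral radii of its finite subtrees. The next proof uses Godsil's tree of paths \cite{God}.

\begin{corollary}[{\cite[Corollary 1.3]{GMO}}]
If $G$ is connected, then $\min_\sigma\rho(H^\sigma)\le\rho(U_G)$, with equality if and only if $G$ is a tree.
\end{corollary}

\begin{proof}
Choose a minimal set $W$ with $\mu_W(t)=0$, and a vertex $w\in W$. The paths in $G[W]$ that start at $w$ form a finite subtree $T$ of $U_G$, rooted at the one-vertex path. For such a path $P$, put $g(P)=\mu_{W\setminus V(P)}(t)$. By the minimality of $W$, the function $g$ is nonzero at the root.

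Apply \eqref{eq:mu} with $S=W\setminus V(P)$ and with $v$ the last vertex of $P$:
\[
 t\,g(P)=\mu_{S+v}(t)+\sum_{Q\text{ a child of }P}g(Q).
\]
If $P$ is the root, the first term on the right is $\mu_W(t)=0$. Otherwise it is the value of $g$ at the parent of $P$. So $g$ is an eigenvector of $T$ with eigenvalue $t$, and by Section~\ref{sec:proof},
\[
 \min_\sigma\rho(H^\sigma)\le t\le\rho(T)\le\rho(U_G).
\]

If $G$ has a cycle, then $U_G$ is infinite, so $T$ lies in a strictly larger finite subtree. The last inequality is then strict by the Perron--Frobenius theorem.

If $G$ is a tree, then $U_G=G$. Given $\sigma$, root $G$, put $d_r=1$ at the root $r$, and put $d_v=d_u\overline{H^\sigma_{uv}}$ whenever $v$ is a child of $u$. Then $D=\operatorname{diag}(d_v)$ is unitary and $D^*H^\sigma D$ is the adjacency matrix of $G$. So equality holds.
\end{proof}

\subsection{Counting orientations, and the opposite inequality}

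The argument of Step~3 can be stated for an arbitrary set function. In this form it is a variant of the induction behind Shearer's version of the Lov\'asz local lemma \cite{She,SS}.

\begin{lemma}\label{lem:compare}
Let $x>t$. Suppose that $f:2^V\to\mathbb R$ satisfies $f(\emptyset)=1$ and
\[
 f(S+v)\ge x f(S)-\sum_{u\in S,\ u\sim v}f(S-u)\qquad\text{whenever } v\notin S.
\]
Then $f(V)\ge\mu_G(x)$.
\end{lemma}

\begin{proof}
Let $c=\max_S f(S)/\mu_S(x)$, so $c\ge1$. If $S$ attains the maximum and $v\notin S$, then the hypothesis and \eqref{eq:mu} give $f(S+v)\ge c\,\mu_{S+v}(x)$. So $S+v$ attains the maximum too. Hence $V$ attains it.
\end{proof}

\begin{theorem}
For every $x>\rho(\mu_G)$, a uniformly random orientation $\sigma$ satisfies
\[
 \Pr\bigl[\rho(H^\sigma)<x\bigr]\ \ge\ \frac{\mu_G(x)}{x^n}\ >\ 0 .
\]
\end{theorem}

\begin{proof}
Write $M_S=M_S^\sigma$. Let $\chi_S$ be the indicator of the event that $M_S$ is positive definite, and put $f(S)=\E[\chi_S\det M_S]$. For $u\in S$ and $v\notin S$, every orientation satisfies
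\[
 \chi_{S+v}\det M_{S+v}\ge\chi_S\det M_{S+v},
 \qquad
 \chi_S\det M_{S-u}\le\chi_{S-u}\det M_{S-u}.
\]
Indeed, the two sides of the first inequality can differ only if $\chi_S=1$ and $\chi_{S+v}=0$, and then $\det M_{S+v}\le0$ by Sylvester's criterion. The two sides of the second can differ only if $\chi_S=0$ and $\chi_{S-u}=1$, and then $\det M_{S-u}>0$.

The indicator $\chi_S$ does not depend on the edges at $v$. Averaging over those edges first and using \eqref{eq:det}, we get
\begin{align*}
 f(S+v)\ \ge\ \E[\chi_S\det M_{S+v}]
 &= x f(S)-\sum_{u\in S,\ u\sim v}\E[\chi_S\det M_{S-u}]\\
 &\ge x f(S)-\sum_{u\in S,\ u\sim v}f(S-u).
\end{align*}
Lemma~\ref{lem:compare} gives $f(V)\ge\mu_G(x)>0$. The matrix $M_V$ has trace $nx$, so when it is positive definite its determinant is at most $x^n$, by the AM--GM inequality. Thus $f(V)\le x^n\Pr[\rho(H^\sigma)<x]$.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.4]{GMO}}]
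Some orientation $\sigma$ has $\rho(H^\sigma)\ge\rho(\mu_G)$.
\end{corollary}

\begin{proof}
Let $z\in\mathbb C$ with $|z|>t$. By \eqref{eq:mu} and the triangle inequality, Lemma~\ref{lem:compare} applies with $x=|z|$ and $f(S)=|\mu_S(z)|$. It gives $\mu_G(z)\ne0$. Hence $\rho(\mu_G)=t$, a fact that also follows from \cite{HL}.

Identity \eqref{eq:det} holds for every real $x$. Averaging it over $\sigma$ shows that $\E\det M^\sigma_S$ obeys the recurrence \eqref{eq:mu}. It equals $1$ for $S=\emptyset$, so it equals $\mu_S(x)$ for all $S$; this is the Godsil--Gutman identity. In particular $\E\det(tI-H^\sigma)=\mu_G(t)=0$. So for some $\sigma$ the matrix $tI-H^\sigma$ is not positive definite, which means that $\lambda_1(H^\sigma)\ge t$.
\end{proof}

\end{document}
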